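\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An elementary proof that MAT-free graphic arrangements correspond to strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MAT-free arrangements are the free arrangements built by repeated use of the multiple addition theorem.
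Tran-Tsujie (2023) showed that the graphs whose arrangements are MAT-free are exactly the strongly chordal ones.
We give a short proof of this theorem from the definitions.
Necessity comes from counting triangles in cliques, and uses neither freeness nor exponents.
Sufficiency is one induction on the vertices, with no merging or gluing of labelings.
The construction also turns every strong elimination ordering into an MAT-perfect elimination ordering, which provides a connection that Tran-Tsujie asked for.
\end{abstract}

{\footnotesize \textit{Keywords}:
MAT-free arrangement, graphic arrangement, strongly chordal graph, MAT-labeling, elimination ordering}

{\footnotesize \textit{2020 MSC}: 52C35, 05C75, 05C78}

\tableofcontents

%*****************************************************************
\section{Introduction}
\label{sec:intro}

Freeness is an algebraic property of a hyperplane arrangement, and only for a few families is it understood combinatorially.
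The graphic arrangements are one such family: the free ones come from the \emph{chordal graphs} \cite{St72,ER94}.
A general tool for proving freeness is the multiple addition theorem (MAT) of Abe-Barakat-Cuntz-Hoge-Terao \cite{ABCHT16}, and Cuntz-M\"ucksch \cite{CM20} named the arrangements that it produces from the empty one \emph{MAT-free} (cf.\ Definition \ref{def:MAT-free}).
Tran-Tsujie \cite{TT23} proved that the MAT-free graphic arrangements come from the \emph{strongly chordal graphs} (cf.\ Theorem \ref{thm:main}).
They encode MAT-freeness by edge-labelings called \emph{MAT-labelings}.
These were later identified with the locally regular vines of probability theory \cite{TTT24}, by arguments that build on \cite{TT23}.

The purpose of this paper is to give a simpler proof of the theorem of Tran-Tsujie.
It rests on one notion: a clique $Q$ is \emph{tight} if all its edges have label less than $|Q|$.
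A tight clique stays tight when an end of its highest edge is removed.
This fact rules out suns.
It also lets us label a strongly chordal graph one vertex at a time, provided that we keep the part of \emph{every} maximal clique already labeled tight.
Table \ref{tab:compare} shows what is replaced.
Apart from linear algebra, everything we use is proved here, including the one classical theorem on strongly chordal graphs that we need.

\begin{table}[htbp]
\centering
{\small\renewcommand\arraystretch{1.4}
\begin{tabular}{>{\raggedright\arraybackslash}p{3.9cm}|>{\raggedright\arraybackslash}p{7.4cm}|>{\raggedright\arraybackslash}p{3cm}}
Step & Ingredients in \cite{TT23} & Replaced by\\
\hline\hline
labeled $\Rightarrow$ chordal & the MAT, the freeness criterion for graphs & Lemma \ref{lem:chordal}\\
\hline
labeled $\Rightarrow$ sun-free & exponents, Terao's factorization, minimal separators, restrictions of labelings & Lemma \ref{lem:tight}, Theorem~\ref{thm:only-if}\\
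\hline
structure of strongly chordal graphs & crown-free clique intersection posets \cite{NR15}, a lemma on their antichains & Theorem \ref{thm:nested}\\
\hline
construction of a labeling & existence of MAT-simplicial vertices, merging, gluing, nested inductions over the poset & Lemma \ref{lem:flag}, Theorem~\ref{thm:if}
\end{tabular}}
\caption{The two proofs compared.}
\label{tab:compare}
\end{table}

Several ingredients come from earlier work.
MAT-labelings and the rule for labeling the edges at a new vertex are from \cite[Definition 4.2, Proposition 5.3 and Lemma 5.6]{TT23}.
The tight cliques with at least two vertices turn out to be the \emph{principal cliques} of \cite[\S2.2]{TTT24}.
Their properties in Lemma \ref{lem:tight} essentially appear there, deduced from the results of \cite{TT23}.
Theorem \ref{thm:nested} belongs to the theory of strongly chordal graphs and totally balanced matrices \cite{Far83,AF84,HKS85,Lub87}.
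Constructions related to ours, in other languages, are Anstee's completion of totally balanced hypergraphs \cite{An83}, Lehel's tree sequences \cite{Le85}, and the vines that Zhu-Kurowicka attach to strongly chordal graphs \cite{ZK22}.
Our contribution is the direct arguments of \S\ref{sec:only-if} and the induction of Theorem \ref{thm:if}.

We state the theorem in \S\ref{sec:statement} and prove the graph-theoretic preliminaries in \S\ref{sec:graphs}.
Tight cliques are studied in \S\ref{subsec:tight}, and necessity follows in \S\ref{subsec:only-if}.
Sufficiency is proved in \S\ref{sec:if}, which ends with an example.
In \S\ref{sec:remarks} we draw two consequences for elimination orderings.

%*****************************************************************
\section{Definitions and statement of the theorem}
\label{sec:statement}

\subsection{MAT-free arrangements}

Fix a field $\K$.
By an \textbf{arrangement} we mean a finite set $\A$ of linear hyperplanes in $\K^\ell$.
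For $H\in\A$ put $\A^H\coloneqq\{H'\cap H\mid H'\in\A\setminus\{H\}\}$.

\begin{definition}[MAT-freeness {\cite{CM20}, \cite[Definition 2.4]{TT23}}]
\label{def:MAT-free}
An arrangement $\A$ is \textbf{MAT-free} if it has an ordered partition $(\pi_1,\dots,\pi_n)$, $n\ge0$, into nonempty blocks such that the following hold for $1\le k\le n$, where $\A_{k-1}\coloneqq\bigcup_{j<k}\pi_j$.
\begin{enumerate}[(MP1)]
\item The linear forms defining the hyperplanes of $\pi_k$ are linearly independent.
\item No hyperplane of $\A_{k-1}$ contains $\bigcap_{H\in\pi_k}H$.\footnote{This is the condition used in \cite{TT23}. Some authors ask that the union of the hyperplanes of $\A_{k-1}$ not contain the intersection. The two versions agree over infinite fields; see \cite{HR25}.}
\item $|\A_{k-1}|-|(\A_{k-1}\cup\{H\})^H|=k-1$ for all $H\in\pi_k$.
\end{enumerate}
\end{definition}

\subsection{Graphs and the theorem}

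All graphs are finite and simple.
An edge is a set $\{u,v\}$, also written $uv$.
A \textbf{clique} is a possibly empty set of pairwise adjacent vertices, and $N[x]$ consists of the vertex $x$ and its neighbors.
A graph $G=(V,E)$ has the \textbf{graphic arrangement} $\A_G\coloneqq\{H_e\mid e\in E\}$ in $\K^V$, where $H_{uv}\coloneqq\ker(x_u-x_v)$.

\begin{definition}[Strong chordality \cite{Far83}]
A graph is \textbf{chordal} if all its induced cycles are triangles.
A \textbf{sun} consists of a clique $\{u_1,\dots,u_n\}$, $n\ge3$, and $n$ further vertices $w_1,\dots,w_n$, where the neighbors of $w_i$ are exactly $u_i$ and $u_{i+1}$ (indices modulo $n$).
A chordal graph without an induced sun is \textbf{strongly chordal}.
\end{definition}

The following two statements are proved at the end of \S\ref{subsec:if}.

\begin{theorem}[{\cite[Theorem 2.10]{TT23}}]
\label{thm:main}
For every graph $G$, the arrangement $\A_G$ is MAT-free precisely when $G$ is strongly chordal.
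\end{theorem}

\begin{corollary}[{\cite[Corollary 2.11]{TT23}}]
\label{cor:local}
If $\A_G$ is MAT-free and $X$ is an intersection of some of its hyperplanes, then the localization $\{H\in\A_G\mid X\subseteq H\}$ is MAT-free.
\end{corollary}

%*****************************************************************
\section{Classical facts on (strongly) chordal graphs}
\label{sec:graphs}

Nothing in this section is new, and labelings play no role in it.

\begin{lemma}
\label{lem:basic}
The following hold in a chordal graph.
\begin{enumerate}[(1)]
\item The ends of any edge of a cycle have a common neighbor on that cycle.
\item The common neighbors of two distinct nonadjacent vertices form a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a shortest cycle through the edge that uses only vertices of the given cycle.
It has no chord, so it is a triangle.
A failure of (2) is an induced $4$-cycle.
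\end{proof}

\begin{definition}[Nested orderings]
Given an ordering $(v_1,\dots,v_\ell)$ of the vertices of $G$, put $V_i\coloneqq\{v_1,\dots,v_i\}$.
The ordering is \textbf{nested} if for each $i$ the sets $C\cap V_{i-1}$, where $C$ runs over the maximal cliques of $G$ containing $v_i$, form a chain under inclusion.
\end{definition}

\begin{theorem}[cf.\ \cite{Far83}]
\label{thm:nested}
Every strongly chordal graph has a nested ordering.
\end{theorem}

Farber \cite{Far83} proved that a strongly chordal graph has a strong elimination ordering, and the reverse of such an ordering is nested (see \S\ref{sec:remarks}(B)).
A reader who knows this may go on to \S\ref{sec:only-if}.
For completeness we include a proof, whose second step is Lubiw's argument with doubly lexical orderings \cite{Lub87}.

\begin{proof}
Let $G$ be strongly chordal.
A \textbf{special cycle} consists of a set $U=\{u_1,\dots,u_n\}$ of $n\ge3$ vertices and maximal cliques $C_1,\dots,C_n$ with $C_i\cap U=\{u_i,u_{i+1}\}$ (indices modulo $n$).

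\smallskip
\emph{Step 1: $G$ has no special cycle.}
Otherwise take one with $n$ least.
By Lemma \ref{lem:basic}(1), some maximal clique $C$ contains three vertices of $U$.
If $U\not\subseteq C$, the cycle $u_1\cdots u_n$ has an arc $u_p,\dots,u_q$ with at least three vertices that meets $C$ exactly in its two ends.
This arc misses a vertex of $C\cap U$, so with $C_p,\dots,C_{q-1},C$ it forms a shorter special cycle.
Hence $U\subseteq C$, and $U$ is a clique.

Put $U_x\coloneqq N[x]\cap U$.
If $x$ and $y$ are adjacent, then $U_x$ and $U_y$ are comparable, since $a\in U_x\setminus U_y$ and $b\in U_y\setminus U_x$ would give an induced $4$-cycle $xaby$.
So the sets $U_x$ with $x\in C_i$ form a chain.
Its least member is $C_i\cap U$, because $C_i=\bigcap_{x\in C_i}N[x]$ by maximality.
Thus there is $w_i$ with $U_{w_i}=\{u_i,u_{i+1}\}$.
These $n$ sets are pairwise incomparable and differ from $U$, so the $w_i$ are distinct, pairwise nonadjacent and outside $U$.
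We have found an induced sun, a contradiction.

\smallskip
\emph{Step 2: the ordering.}
Number the vertices $v_1<v_2<\cdots$ and the maximal cliques $M_1<M_2<\cdots$ so as to maximize $\sum_{v_i\in M_j}2^{-i-j}$.
The weight $\sum_{j:\,v_i\in M_j}2^{-j}$ of $v_i$ is then weakly decreasing in $i$, for otherwise exchanging two vertices would increase the sum.
Say that a maximal clique \emph{separates} two vertices if it contains exactly one of them, and that a vertex \emph{separates} two maximal cliques if it lies in exactly one of them.
Comparing binary expansions of weights, we see that the first maximal clique separating two vertices contains the earlier vertex.
Symmetrically, the first vertex separating two maximal cliques lies in the earlier clique.

Suppose that the ordering is not nested.
Then there are vertices $x_1>x_2$ and maximal cliques $D_1>D_2$ with $x_1\in D_1\cap D_2$ and $x_2\in D_1\setminus D_2$.
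So we may take the largest $n\ge2$ for which there are vertices $x_1>\dots>x_n$ and maximal cliques $D_1>\dots>D_n$ such that
\begin{enumerate}[(i)]
\item $x_a\in D_b$ if and only if $|a-b|=1$ or $a=b=1$;
\item no maximal clique before $D_n$ separates two of $x_1,\dots,x_{n-1}$, and no vertex before $x_n$ separates two of $D_1,\dots,D_{n-1}$.
\end{enumerate}
The clique $D_n$ contains $x_{n-1}$ but not $x_n$.
Let $D_{n+1}$ be the first maximal clique separating these two vertices.
It contains $x_n$, so $D_{n+1}<D_n$, and by (ii) it contains none of $x_1,\dots,x_{n-1}$.
Symmetrically, the first vertex $x_{n+1}$ separating $D_{n-1}$ and $D_n$ precedes $x_n$, lies in $D_n$, and lies in none of $D_1,\dots,D_{n-1}$.

The extended sequences satisfy (ii), and they satisfy (i) except possibly for $a=b=n+1$.
By the choice of $n$ we must have $x_{n+1}\in D_{n+1}$.
The incidences now form the two paths $x_1,D_2,x_3,\dots$ and $D_1,x_2,D_3,\dots$, joined at their first terms and at their last terms.
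This is a special cycle on $n+1\ge3$ vertices, contrary to Step 1.
\end{proof}

%*****************************************************************
\section{From MAT-freeness to strong chordality}
\label{sec:only-if}

\subsection{MAT-labelings and tight cliques}
\label{subsec:tight}

Let $G=(V,E)$ be a graph and $\lambda\colon E\to\Z_{>0}$ a labeling.
A \textbf{top edge} of a subgraph or clique is one of its edges with the largest label.
For an edge $e=uv$ put
\[
K_e\coloneqq e\cup\{x\in V\mid ux,vx\in E,\ \lambda(ux)<\lambda(e),\ \lambda(vx)<\lambda(e)\}.
\]

\begin{definition}[MAT-labelings \cite{TT23,TTT24}]
The labeling $\lambda$ is an \textbf{MAT-labeling} if it satisfies the following conditions.
\begin{enumerate}[(L1)]
\item Every cycle has at least two edges that are not top edges of that cycle.
\item $|K_e|=\lambda(e)+1$ for every edge $e$.
\end{enumerate}
\end{definition}

We make two observations about an MAT-labeling.
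First, a triangle has only one top edge by (L1).
Therefore
\begin{equation}
\label{eq:top}
Q\subseteq K_e\quad\text{whenever $e$ is a top edge of a clique $Q$.}
\end{equation}
Second, deleting a top edge of $G$ leaves an MAT-labeling, since it changes $K_f$ for no remaining edge $f$.
In particular, for each $k$ the spanning subgraph $G_{\le k}$ formed by the edges of label at most $k$ is MAT-labeled.

\begin{lemma}
\label{lem:chordal}
A graph $G$ with an MAT-labeling is chordal. Hence so is each $G_{\le k}$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest edges, and an induced cycle $Z$ of length at least $4$.
Let $e$ be a top edge of $G$ and $k\coloneqq\lambda(e)$.
The graph $G\setminus e$ is chordal, so $e$ is an edge of $Z$.

The set $S\coloneqq K_e\setminus e$ has $k-1$ vertices.
It is a clique by Lemma \ref{lem:basic}(2) applied to $G\setminus e$.
It is disjoint from $Z$, as no three vertices of $Z$ form a triangle.
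Each $s\in S$ closes the path $Z\setminus e$ to a cycle of $G\setminus e$.
By Lemma \ref{lem:basic}(1), the ends of each edge of this path have a common neighbor on that cycle, which can only be $s$.
So every vertex of $S$ is adjacent to every vertex of $Z$.

Now let $f$ be any edge of $Z$, and let $g$ be a top edge of the clique $Q\coloneqq S\cup f$.
By \eqref{eq:top},
\[
k+1=|Q|\le|K_g|=\lambda(g)+1\le k+1,
\]
so $\lambda(g)=k$ and $K_g=Q$.
Thus $g$ is a top edge of $G$, and by \eqref{eq:top} every triangle containing $g$ lies in $Q$.
But if $g\ne f$, then $g$ has at most one end on $Z$, and its ends have a common neighbor on $Z$ outside $f$.
Hence $g=f$.
So all edges of $Z$ have label $k$, contrary to (L1).
\end{proof}

\begin{definition}[Tight cliques]
A clique $Q$ is \textbf{tight} if $\lambda(e)<|Q|$ for every edge $e\subseteq Q$.
In particular, cliques with at most one vertex are tight.
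\end{definition}

\begin{lemma}
\label{lem:tight}
The following hold for an MAT-labeling.
\begin{enumerate}[(1)]
\item If $e$ is an edge and $u\in e$, then $K_e$ and $K_e\setminus\{u\}$ are tight cliques.
\item If $e$ is a top edge of a tight clique $Q$, then $Q=K_e$.
\item If $f$ is any edge of a tight clique $Q$, then $K_f\subseteq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k\coloneqq\lambda(e)$.
In the chordal graph $G_{\le k-1}$ the ends of $e$ are nonadjacent, and $K_e\setminus e$ is the set of their common neighbors.
By Lemma \ref{lem:basic}(2), every pair in $K_e$ other than $e$ is therefore an edge of label less than $k$.
Since $|K_e|=k+1$, both cliques are tight.

(2) We have $Q\subseteq K_e$ by \eqref{eq:top}, and $|K_e|=\lambda(e)+1\le|Q|$.

(3) Use induction on $|Q|$, and write $Q=K_e$ by (2).
If $f=e$ we are done.
Otherwise choose $u\in e\setminus f$.
Then $f$ lies in the clique $Q\setminus\{u\}$, which is tight by (1).
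\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 4.3]{TT23}}]
\label{prop:translate}
The arrangement $\A_G$ is MAT-free precisely when $G$ has an MAT-labeling.
\end{proposition}

\begin{proof}
Labelings correspond to ordered partitions of $\A_G$ into possibly empty blocks, by $\pi_k=\{H_e\mid\lambda(e)=k\}$.
The forms of a set $F$ of edges are independent exactly when $F$ has no cycle, and their span contains $x_u-x_v$ exactly when a path in $F$ joins $u$ to $v$.
So (MP1) forbids a cycle with all labels $k$, and (MP2) forbids a cycle with one label less than $k$ and all others equal to $k$.
Taken over all $k$, these conditions are (L1).

For distinct edges $e,f,g$ we have $H_f\cap H_e=H_g\cap H_e$ exactly when they form a triangle.
So for $H=H_e$ the left side of (MP3) equals $|K_e|-2$, and (MP3) is (L2).

It remains to see that an MAT-labeling skips no label.
If $\lambda(e)=k\ge2$ and $u\in e$, then $K_e\setminus\{u\}=K_f$ for some edge $f$ by Lemma \ref{lem:tight}(1) and (2), and $\lambda(f)=k-1$ by (L2).
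\end{proof}

\subsection{Proof of necessity}
\label{subsec:only-if}

\begin{theorem}
\label{thm:only-if}
A graph $G$ with an MAT-labeling is strongly chordal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chordal}, $G$ is chordal.
Suppose that $u_1,\dots,u_n,w_1,\dots,w_n$ induce a sun.
After rotating the indices, $e=u_1u_2$ is a top edge of the cycle $u_1\cdots u_n$.
This cycle lies in the chordal graph $G_{\le\lambda(e)}$, so by Lemma \ref{lem:basic}(1) that graph contains a triangle $u_1u_2u_j$ with $j\ge3$.
By \eqref{eq:top}, $u_j\in K_e$.

Let $g$ be the top edge of the triangle $u_1u_2w_1$.
By \eqref{eq:top} and Lemma \ref{lem:tight}(1), $K_g$ is a tight clique containing $e$ and $w_1$.
By Lemma \ref{lem:tight}(3) it contains $K_e$, and hence $u_j$.
So $w_1$ is adjacent to $u_j$, a contradiction.
\end{proof}

%*****************************************************************
\section{From strong chordality to MAT-freeness}
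\label{sec:if}

\subsection{Chains of tight cliques}

The next lemma is the counterpart of \cite[Lemma 5.6(1)]{TT23}.

\begin{lemma}
\label{lem:flag}
Let $Q_1\subseteq\dots\subseteq Q_r$ be tight cliques of an MAT-labeled graph.
Then the vertices of $Q_r$ can be listed so that every initial segment of the list is tight and every $Q_j$ is an initial segment.
\end{lemma}

\begin{proof}
Add $\varnothing$ to the chain.
It suffices to find a tight clique strictly between any two tight cliques $A\subseteq B$ with $|B\setminus A|\ge2$.
By Lemma \ref{lem:tight}(2), $B=K_e$ for some edge $e$.
Since $\lambda(e)=|B|-1>|A|$ and $A$ is tight, some end $u$ of $e$ lies outside $A$.
By Lemma \ref{lem:tight}(1) we can take $B\setminus\{u\}$.
\end{proof}

\subsection{Proof of sufficiency}
\label{subsec:if}

\begin{theorem}
\label{thm:if}
A graph $G$ with a nested ordering $(v_1,\dots,v_\ell)$ has an MAT-labeling.
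\end{theorem}

\begin{proof}
For $i=0,1,\dots,\ell$ we construct an MAT-labeling of the induced subgraph $G[V_i]$ such that
\begin{equation}
\label{eq:invariant}
C\cap V_i\text{ is tight for every maximal clique $C$ of $G$.}
\end{equation}
There is nothing to do for $i=0$.
Suppose that $G[V_{i-1}]$ has been labeled, and put $v\coloneqq v_i$.

The sets $C\cap V_{i-1}$ with $v\in C$ form a chain of tight cliques.
Its largest member is its union, which is the set of neighbors of $v$ in $V_{i-1}$.
List these neighbors as $u_1,\dots,u_d$ according to Lemma \ref{lem:flag}, and define
\[
\lambda(vu_b)\coloneqq b\qquad(1\le b\le d).
\]
Since $\{u_1,\dots,u_b\}$ is tight,
\begin{equation}
\label{eq:small}
\lambda(u_au_b)<b=\lambda(vu_b)\qquad(1\le a<b\le d).
\end{equation}

\emph{Condition \eqref{eq:invariant}.}
If $v\notin C$, nothing has changed.
If $v\in C$, then $C\cap V_i=\{v,u_1,\dots,u_b\}$ for some $b\ge0$.
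This clique has $b+1$ vertices and no label above $b$.

\emph{Condition} (L2).
By \eqref{eq:small}, $v$ lies in $K_e$ for no old edge $e$, so these sets are unchanged.
Also by \eqref{eq:small}, $K_{vu_b}=\{v,u_1,\dots,u_b\}$, which has $b+1$ vertices.

\emph{Condition} (L1).
A cycle violating it must pass through $v$, say along $vu_a$ and $vu_b$ with $a<b$.
As $vu_a$ is not a top edge, all the other edges are, and so they have label $b$.
Removing $v$ leaves a path from $u_a$ to $u_b$ with all labels equal to $b$.
By \eqref{eq:small} the edge $u_au_b$ has a smaller label.
So it is not on this path, and closes it to a cycle violating (L1) in $G[V_{i-1}]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:translate}, we may replace MAT-freeness by the existence of an MAT-labeling.
Theorem \ref{thm:only-if} gives one implication, and Theorems \ref{thm:nested} and \ref{thm:if} give the other.
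\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Partition the vertices by putting $u$ and $v$ together when $x_u=x_v$ on $X$.
The localization is the arrangement of the disjoint union of the subgraphs induced on the blocks.
Cycles and suns are connected, so this graph is strongly chordal whenever $G$ is.
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Let $G$ have the maximal cliques $\{a,b,c,d\}$, $\{a,b,x\}$, $\{b,c,y\}$ and $\{c,d,z\}$.
The ordering $(a,b,c,d,x,y,z)$ is nested, and the construction can run as follows.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|l}
\text{new vertex} & \text{chain} & \text{new labels}\\
\hline\hline
b & \varnothing\subset\{a\} & \lambda(ba)=1\\
c & \varnothing\subset\{b\}\subset\{a,b\} & \lambda(cb)=1,\ \lambda(ca)=2\\
d & \{c\}\subset\{a,b,c\} & \lambda(dc)=1,\ \lambda(db)=2,\ \lambda(da)=3\\
x & \{a,b\} & \lambda(xa)=1,\ \lambda(xb)=2\\
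y & \{b,c\} & \lambda(yb)=1,\ \lambda(yc)=2\\
z & \{c,d\} & \lambda(zc)=1,\ \lambda(zd)=2
\end{array}
\]
At $d$, Lemma \ref{lem:flag} inserts $\{b,c\}$ by removing the end $a$ of the top edge $ac$.
The step at $c$ shows why \eqref{eq:invariant} refers to the maximal cliques of the whole graph.
The choice $\lambda(ca)=1$, $\lambda(cb)=2$ also gives an MAT-labeling of the triangle $abc$, but it does not extend to $G$.
Indeed, the triangle $bcy$ would lie in a tight clique, which would contain $a\in K_{bc}$.
\end{example}

%*****************************************************************
\section{Further remarks}
\label{sec:remarks}

\begin{enumerate}[(A)]
\item
An ordering is an \textbf{MAT-perfect elimination ordering (MAT-PEO)} for $\lambda$ \cite[Definition 5.4]{TT23} if the earlier neighbors of each vertex $v$ form a clique that can be listed as $u_1,\dots,u_d$ so that \eqref{eq:small} holds.
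\emph{An ordering is an MAT-PEO for some MAT-labeling if and only if it is nested.}
One direction is the proof of Theorem \ref{thm:if}.
For the other, let $C$ be a maximal clique containing $v$ and $u_b$.
By \eqref{eq:top}, Lemma \ref{lem:tight}(1) and maximality, $C$ is tight.
So $C\supseteq K_{vu_b}\supseteq\{u_1,\dots,u_b\}$ by Lemma \ref{lem:tight}(3).
Thus each maximal clique containing $v$ meets the earlier vertices in an initial segment of $u_1,\dots,u_d$.

\item
Tran-Tsujie \cite[\S6(D)]{TT23} asked for a direct link between MAT-PEOs and strong elimination orderings.
In Farber's definition \cite{Far83}, $(y_1,\dots,y_\ell)$ is a \textbf{strong elimination ordering} if, for $i<j$ and $p<q$, the relations $y_p,y_q\in N[y_i]$ and $y_p\in N[y_j]$ imply $y_q\in N[y_j]$.
Let $(v_1,\dots,v_\ell)$ be its reverse.
For each $i$, the sets $N[x]\cap V_{i-1}$ with $x\in N[v_i]$ then form a chain.
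If $C$ is a maximal clique containing $v_i$, then $C\cap V_{i-1}=\bigcap_{x\in C}(N[x]\cap V_{i-1})$ belongs to this chain.
So the reversed ordering is nested.
By (A), \emph{every strong elimination ordering, read backwards, is an MAT-PEO for some MAT-labeling.}
\end{enumerate}

\end{document}
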